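\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\fpar}{\varphi_{\mathrm{par}}}
\newcommand{\Gpar}{\Gamma_{\mathrm{par}}}

\title{A short proof of posterior consistency for the spectral density of non-Gaussian stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The corrected Whittle likelihood of \citet{kirch} allows Bayesian inference on a spectral density without a full model for the data. \citet{tang} showed that, with a restricted Bernstein-Dirichlet process prior, it yields a consistent posterior for non-Gaussian time series. Their proof combines a general consistency theorem, a law of large numbers for arbitrary quadratic forms and Szeg\H{o}'s eigenvalue theory. We give a short proof that needs none of these. The likelihood is evaluated on a dense family of functions for which the inverse covariance matrix cancels, and the data enter only through the convergence of their sample autocovariances. Under the same assumptions, the argument gives almost sure consistency at an exponential rate.
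\end{abstract}

\section{Introduction}
The spectral density describes how the variance of a stationary time series is spread over frequencies. Bayesian methods for estimating it usually replace the unknown likelihood by the approximation of \citet{whittle}. \citet{choudhuri} combined this approximation with the Bernstein polynomial prior of \citet{petrone}, and \citet{kirch} generalized it by correcting a parametric working model in the frequency domain. Both papers establish posterior consistency for Gaussian data by a contiguity argument.

\citet[Theorem 3.1]{tang} removed the Gaussian assumption, for a compact parameter space. They adapt the consistency theorem of \citet{shalizi} and then verify its conditions. The expected log-likelihood is computed from Szeg\H{o}'s theorem and the asymptotic calculus of products and inverses of Toeplitz matrices \citep{gray}, and the fluctuations are controlled by a law of large numbers of \citet{yaskov}. The first of these tools could be exchanged for the deterministic criterion of \citet[Theorem 3]{miller}, but this leaves the main task, the convergence of the log-likelihood, untouched. Subsequent work has turned to other settings, such as locally stationary \citep{tang_ls} and multivariate Gaussian \citep{liu} series, and we know of no shorter proof of the theorem itself.

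Our aim is to prove that theorem in full from the ergodic theorem, the Weierstrass approximation theorem and the Arzel\`a-Ascoli theorem. The obstacle is an inverse Toeplitz matrix that sits between two circulant matrices in the likelihood. We approximate the functions generating these matrices \emph{jointly}, by cosine polynomials chosen so that the Toeplitz one is a factor of the circulant one. The inverse then cancels up to boundary terms, and what is left is a finite combination of sample autocovariances. No expected log-likelihood has to be computed, and the Toeplitz determinant drops out of Bayes' formula.

The other ingredients have earlier sources. Reducing Whittle's criterion to sample autocovariances by trigonometric approximation is the method of \citet{hannan}; see \citet[Section 10.8]{bd} for the exact Gaussian likelihood of ARMA models. The comparison of banded Toeplitz and circulant matrices is classical \citep{gray}, as is the final bound on the posterior \citep{berk,miller}. From \citet{tang} we keep two ideas: uniformity comes from a Lipschitz bound in the spectral norm, and prior positivity from perturbing a polynomial approximation whose Lipschitz norm is under control. All of these steps are proved below.

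Section~\ref{sec:limit} states a deterministic limit theorem for quadratic forms. Section~\ref{sec:model} sets out the model and the main result, and Section~\ref{sec:example} gives an example. Consistency is proved in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} concludes. Appendix~\ref{app:limit} proves the limit theorem and Appendix~\ref{app:prior} proves prior positivity.

\section{A limit theorem for quadratic forms}\label{sec:limit}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_\infty$ for the maximum norm of a vector or function. All functions of frequency are defined on $[0,1]$.

Let $F_n$ be the orthogonal matrix of the real discrete Fourier transform. Its rows are the normalized vectors $(\cos\pi ut)_{t=1}^n$ for $u=2j/n\in[0,1]$ and $(\sin\pi ut)_{t=1}^n$ for $u=2j/n\in(0,1)$, with $j$ an integer. For $\xi\in C([0,1])$, let $D_n(\xi)$ be the diagonal matrix that lists $\xi(u)$ at the frequencies $u$ of these rows. Define a circulant and a Toeplitz matrix by
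\[
A_n(\xi)=F_n'D_n(\xi)F_n,\qquad
T_n(\xi)=\left(\int_0^1\xi(u)\cos\big((s-t)\pi u\big)\,du\right)_{s,t=1}^n .
\]
Both are symmetric and linear in $\xi$, and
\begin{equation}\label{eq:facts}
\begin{gathered}
A_n(\xi\eta)=A_n(\xi)A_n(\eta),\\
\text{the eigenvalues of $A_n(\xi)$ and $T_n(\xi)$ lie in $[\min\xi,\max\xi]$.}
\end{gathered}
\end{equation}
For $A_n$ this is immediate. For $T_n$ it follows from $T_n(1)=I$ and the identity $z'T_n(\xi)z=\int_0^1\xi(u)\,|\sum_tz_te^{i\pi tu}|^2\,du$ for $z\in\mathbb R^n$.

Fix a function $\varphi_0\in C([0,1])$ and a sequence of real numbers $x_1,x_2,\ldots$, and write $x_1^n=(x_1,\ldots,x_n)'$.

\begin{assumption}\label{ass:acf}
For every integer $k\geqslant0$,
\[
\lim_{n\to\infty}\frac1n\sum_{t=1}^{n-k}x_tx_{t+k}=2\pi\int_0^1\varphi_0(u)\cos(k\pi u)\,du .
\]
\end{assumption}

\begin{theorem}\label{thm:limit}
Under Assumption~\ref{ass:acf},
\[
q_n(p,w):=\frac1n\,(x_1^n)'A_n(pw)\,T_n(w)^{-1}A_n(pw)\,x_1^n
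\;\longrightarrow\;
q(p,w):=2\pi\int_0^1p^2w\,\varphi_0\,du,
\]
uniformly on compact subsets of $\{(p,w)\in C([0,1])^2:w>0\}$.
\end{theorem}

Since $w>0$, every continuous function can be written as $pw$. The point of this parametrization is that $A_n(pw)=A_n(w)A_n(p)$, so that $A_n(w)$ stands next to $T_n(w)^{-1}$. The proof is in Appendix~\ref{app:limit}.

\section{Bayesian model and posterior consistency}\label{sec:model}
The setting is that of \citet[Section 3]{tang}.

\subsection{Assumptions on the time series}\label{sec:ts}
The process $\{X_t\}_{t\in\mathbb Z}$ is real and strictly stationary, with mean zero, finite variance and absolutely summable autocovariances $\gamma_0(k)$. With $\mathcal U_{-\infty}=\bigcap_t\sigma(X_s:s\leqslant t)$ denoting its remote past, we suppose that
\begin{equation}\label{eq:tail}
\E(X_0X_k\mid\mathcal U_{-\infty})=\gamma_0(k)\qquad\text{for all }k\in\mathbb Z .
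\end{equation}
(The further condition $\E(X_0\mid\mathcal U_{-\infty})=0$ of \citealt{tang} will not be needed.) The rescaled spectral density $\varphi_0(u)=(2\pi)^{-1}\sum_k\gamma_0(k)\cos(k\pi u)$ is assumed positive and Lipschitz continuous on $[0,1]$. Note that $\gamma_0(k)=2\pi\int_0^1\varphi_0(u)\cos(k\pi u)\,du$.

\subsection{Proxy model}
The Gaussian working model has a positive, Lipschitz continuous spectral density $\fpar$, and hence the covariance matrix $\Gpar=T_n(2\pi\fpar)$. With $C_n(\varphi)=A_n(\sqrt{\fpar/\varphi})$, the corrected Whittle likelihood is
\begin{equation}\label{eq:lik}
f_\varphi(x_1^n)=(2\pi)^{-n/2}\det\big(\Gpar^{-1}C_n^2(\varphi)\big)^{1/2}
\exp\Big(-\tfrac12(x_1^n)'C_n(\varphi)\Gpar^{-1}C_n(\varphi)x_1^n\Big).
\end{equation}
A constant $\fpar$ gives Whittle's likelihood.

\subsection{Parameter space}
Let $L(\varphi)$ be the Lipschitz constant of $\varphi$, and $\|\varphi\|_\Lip=\|\varphi\|_\infty+L(\varphi)$. This norm is submultiplicative, because $L(\xi\eta)\leqslant\|\xi\|_\infty L(\eta)+L(\xi)\|\eta\|_\infty$. For constants $0<m<M$, the parameter space is
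\[
\Theta=\{\varphi\in C([0,1]):\ \min\varphi\geqslant m,\ \|\varphi\|_\Lip\leqslant M\},
\]
with the uniform metric and its Borel sets. It is bounded and equicontinuous, and its defining inequalities survive uniform limits. By the Arzel\`a-Ascoli theorem, $\Theta$ is compact. We write $B(\varphi_0,r)=\{\varphi\in\Theta:\|\varphi-\varphi_0\|_\infty<r\}$ and $B^c(\varphi_0,r)=\Theta\setminus B(\varphi_0,r)$.

\subsection{Bernstein-Dirichlet process prior}\label{sec:prior}
Fix $\delta\in[0,1]$. Let $\Pi_C$ be the law of the random function
\begin{equation}\label{eq:prior}
\varphi(u)=\fpar^\delta(u)\,\tau\sum_{j=1}^KG\Big(\big(\tfrac{j-1}K,\tfrac jK\big]\Big)\,\beta(u;j,K-j+1),
\end{equation}
where $\beta(\cdot\,;a,b)$ is the Beta density and $K$, $\tau$, $G$ are independent. The order $K$ takes every positive integer value with positive probability, $\tau$ has support $(0,\infty)$, and $G$ is a Dirichlet process whose base measure $G_0$ has support $[0,1]$.\footnote{\citet[Appendix C]{tang} use the full support of the Dirichlet process without listing it as a hypothesis. It cannot simply be omitted: if $G_0$ lives on $[0,1/2]$, then $\varphi(1)=0$ whenever $K\geqslant2$, so the only draws in $\Theta$ are multiples of $\fpar^\delta$.} The prior is the restriction $\Pi_0=\Pi_C(\,\cdot\cap\Theta)/\Pi_C(\Theta)$.

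\begin{assumption}\label{ass:mM}
$\min\varphi_0>m$ and $\|\varphi_0/\fpar^\delta\|_\Lip\,\|\fpar^\delta\|_\Lip<M$.
\end{assumption}

By submultiplicativity this implies $\varphi_0\in\Theta$. The next result, proved in Appendix~\ref{app:prior}, shows in particular that $\Pi_0$ is well defined.

\begin{proposition}\label{prop:prior}
Under Assumption~\ref{ass:mM}, every ball $B(\varphi_0,r)$ with $r>0$ has positive $\Pi_C$-probability.
\end{proposition}

\begin{remark}
As in \citet{tang}, for continuously differentiable $\varphi_0$ and $\fpar$ the second inequality in Assumption~\ref{ass:mM} may be relaxed to $\|\varphi_0\|_\Lip<M$, both here and in Theorem~\ref{thm:main}. Appendix~\ref{app:prior} covers this case too.
\end{remark}

\subsection{Posterior consistency}
The likelihood \eqref{eq:lik} is positive and jointly continuous in $(\varphi,x_1^n)$, and $\Theta$ is compact. Hence the posterior
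\[
\Pi_n(A)=\frac{\int_Af_\varphi(X_1^n)\,\Pi_0(d\varphi)}{\int_\Theta f_\varphi(X_1^n)\,\Pi_0(d\varphi)}
\]
is well defined and measurable in the data.

\begin{theorem}[Posterior consistency]\label{thm:main}
Let the conditions of Sections~\ref{sec:ts}--\ref{sec:prior}, including Assumption~\ref{ass:mM}, hold. For every $r>0$ there is a constant $\alpha>0$ such that, almost surely,
\[
\Pi_n\big(B^c(\varphi_0,r)\big)\leqslant e^{-\alpha n}\qquad\text{for all sufficiently large }n.
\]
In particular, $\Pi_n(B^c(\varphi_0,r))\to0$ in probability.
\end{theorem}

The last assertion is Theorem 3.1 of \citet{tang}.

\section{Example}\label{sec:example}
Condition \eqref{eq:tail} serves only to show that almost every sample path satisfies Assumption~\ref{ass:acf}. The latter requirement is strictly weaker. Let $X_t=s_t\epsilon_t$, where the $\epsilon_t$ are independent fair signs and $s_t$ alternates between $1$ and $2$, with a fair random phase independent of the signs. This is a stationary white noise with $\varphi_0=5/(4\pi)$. The averages of $X_t^2$ tend to $5/2$. For $k\geqslant1$ the products $X_tX_{t+k}$ are bounded, centred and uncorrelated, so their averages tend to zero almost surely. Thus Assumption~\ref{ass:acf} holds, and the proof below applies.

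However, $X_0^2$ is non-constant and $\mathcal U_{-\infty}$-measurable, so \eqref{eq:tail} fails. So does the law of large numbers for arbitrary bounded quadratic forms, since $n^{-1}\sum_{2t\leqslant n}X_{2t}^2$ has the random limit $X_0^2/2$.

\section{Proof of posterior consistency}\label{sec:proof}

\subsection*{Verification of Assumption~\ref{ass:acf}}
Realize the process on $\mathbb R^{\mathbb Z}$. The shift and its inverse have the same invariant $\sigma$-field $\mathcal I$. By Birkhoff's ergodic theorem, the forward averages $n^{-1}\sum_{t=1}^nX_tX_{t+k}$ and the backward averages $n^{-1}\sum_{t=1}^nX_{-t}X_{-t+k}$ therefore both converge almost surely to $\E(X_0X_k\mid\mathcal I)$. Let $Z$ be the limit superior of the backward averages. It is a version of this limit, and it is measurable with respect to both $\mathcal I$ and $\mathcal U_{-\infty}$. Using the tower property once for each of these $\sigma$-fields, and then \eqref{eq:tail},
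\[
Z=\E(X_0X_k\mid Z)=\E\big(\E(X_0X_k\mid\mathcal U_{-\infty})\mid Z\big)=\gamma_0(k)\qquad\text{a.s.}
\]
So almost every sample path satisfies Assumption~\ref{ass:acf}. We fix such a path from now on.

\subsection*{Uniform convergence of the log-likelihood}
Put $w=2\pi\fpar$ and $p_\varphi=(2\pi)^{-1}(\varphi\fpar)^{-1/2}$. Then $C_n(\varphi)=A_n(p_\varphi w)$, $\Gpar=T_n(w)$ and $2\pi p_\varphi^2w=1/\varphi$. Since $\det C_n^2(\varphi)=\det D_n(\fpar)/\det D_n(\varphi)$, the likelihood equals $\exp(-nh_n(\varphi)/2)$ times a factor free of $\varphi$, where
\[
h_n(\varphi)=\frac1n\ln\det D_n(\varphi)+q_n(p_\varphi,w).
\]
The first term is $n^{-1}\sum_{j=0}^{n-1}\ln\varphi(1-|1-2j/n|)$. This is a Riemann sum for a function with Lipschitz constant at most $2M/m$, so it is within $M/(mn)$ of $\int_0^1\ln\varphi\,du$. Theorem~\ref{thm:limit} applies to the second term, because $\{p_\varphi:\varphi\in\Theta\}$ is a continuous image of $\Theta$ and thus compact. We obtain
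\[
\varepsilon_n:=\sup_{\varphi\in\Theta}|h_n(\varphi)-h(\varphi)|\to0,
\qquad\text{where}\quad
h(\varphi)=\int_0^1\Big(\ln\varphi+\frac{\varphi_0}{\varphi}\Big)\,du .
\]

\subsection*{Bound on the posterior}
The functional $h$ is continuous on $\Theta$. As $y-1-\ln y>0$ for positive $y\neq1$,
\[
h(\varphi)-h(\varphi_0)=\int_0^1\Big(\frac{\varphi_0}{\varphi}-1-\ln\frac{\varphi_0}{\varphi}\Big)\,du>0
\qquad\text{for }\varphi\neq\varphi_0 .
\]
Hence there is a constant $\Delta>0$ with $h\geqslant h(\varphi_0)+\Delta$ on the compact set $B^c(\varphi_0,r)$. The set $V=\{\varphi\in\Theta:h(\varphi)<h(\varphi_0)+\Delta/2\}$ contains a ball around $\varphi_0$, so $\Pi_0(V)>0$ by Proposition~\ref{prop:prior}. Restricting the denominator of the posterior to $V$ gives
\[
\Pi_n\big(B^c(\varphi_0,r)\big)
\leqslant\frac{e^{-n(h(\varphi_0)+\Delta-\varepsilon_n)/2}}{\Pi_0(V)\,e^{-n(h(\varphi_0)+\Delta/2+\varepsilon_n)/2}}
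=\frac{e^{-n(\Delta/4-\varepsilon_n)}}{\Pi_0(V)} .
\]
This proves Theorem~\ref{thm:main} with $\alpha=\Delta/5$. \qed

\section{Discussion and outlook}\label{sec:discussion}
After the appeal to the ergodic theorem, the argument concerns one fixed sequence of numbers. It therefore covers any data, stationary or not, whose sample autocovariances converge to those of $\varphi_0$. It also covers any prior on $\Theta$ that charges every ball around $\varphi_0$. Lipschitz continuity of the working model is used only to verify this property of the prior; Theorem~\ref{thm:limit} needs mere continuity.

We have kept the compact parameter space of \citet{tang}, and the radius $r$ is fixed. Consistency for the unrestricted prior and contraction rates for shrinking radii are not addressed here. Rates would require some information on the speed of convergence in Assumption~\ref{ass:acf}.

\appendix

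\section{Proof of Theorem~\ref{thm:limit}}\label{app:limit}
Write $x=x_1^n$. By Assumption~\ref{ass:acf} with $k=0$, the sequence $\|x\|^2/n$ converges. Taking differences gives $x_n^2/n\to0$, and so
\begin{equation}\label{eq:size}
\|x\|=O(\sqrt n),\qquad\|x\|_\infty=o(\sqrt n).
\end{equation}

\subsection*{Cosine polynomials}
A cosine polynomial is a finite linear combination of the functions $e_k(u)=\cos(k\pi u)$, $k\geqslant0$. Both $A_n(e_k)$ and $T_n(e_k)$ act on $z\in\mathbb R^n$ by
\[
z\mapsto\big(\tfrac12(z_{t-k}+z_{t+k})\big)_{t=1}^n ,
\]
where $z$ is extended periodically for $A_n$ and by zeros for $T_n$. For $A_n$, check this on the rows of $F_n$ with the addition formulas; for $T_n$, use the orthogonality of the cosines. The two results differ only in the first $k$ and last $k$ coordinates, and by at most $\|z\|_\infty$ in each. By linearity, every cosine polynomial $\xi$ has a constant $c_\xi$, independent of $n$ and $z$, such that
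\begin{equation}\label{eq:corner}
\|A_n(\xi)z\|_\infty\leqslant c_\xi\|z\|_\infty,\qquad
\|A_n(\xi)z-T_n(\xi)z\|\leqslant c_\xi\|z\|_\infty .
\end{equation}
Assumption~\ref{ass:acf} says precisely that $x'T_n(e_k)x/n\to2\pi\int_0^1e_k\varphi_0\,du$. By linearity, \eqref{eq:size} and \eqref{eq:corner}, it follows for every cosine polynomial $\xi$ that
\begin{equation}\label{eq:circ}
\frac1n\,x'A_n(\xi)x=\frac1n\,x'T_n(\xi)x+o(1)\to2\pi\int_0^1\xi\varphi_0\,du .
\end{equation}

Now let $p$ and $w>0$ be cosine polynomials, and put $z=A_n(p)x$ and $y=A_n(pw)x=A_n(w)z$. By \eqref{eq:corner},
\[
y=T_n(w)z+\rho,\qquad\|\rho\|\leqslant c_wc_p\|x\|_\infty=o(\sqrt n).
\]
By \eqref{eq:facts}, $\|y\|=O(\sqrt n)$ and $\|T_n(w)^{-1}\|\leqslant1/\min w$. Therefore
\[
n\,q_n(p,w)=y'T_n(w)^{-1}y=y'z+y'T_n(w)^{-1}\rho=x'A_n(p^2w)x+o(n).
\]
As $p^2w$ is again a cosine polynomial, \eqref{eq:circ} yields $q_n(p,w)\to q(p,w)$.

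\subsection*{Extension to compact sets}
A compact set $\mathcal K$ as in the theorem lies, for some $R>1$, in the open set
\[
U=\{(p,w):\|p\|_\infty<R,\ 1/R<w<R\}.
\]
For two pairs in $U$ at distance $d=\|p-\tilde p\|_\infty+\|w-\tilde w\|_\infty$, linearity and \eqref{eq:facts} give
\begin{align*}
\|A_n(pw)\|&\leqslant R^2, & \|A_n(pw)-A_n(\tilde p\tilde w)\|&\leqslant Rd,\\
\|T_n(w)^{-1}\|&\leqslant R, & \|T_n(w)^{-1}-T_n(\tilde w)^{-1}\|&\leqslant R^2d,
\end{align*}
the last because the difference equals $T_n(w)^{-1}T_n(\tilde w-w)T_n(\tilde w)^{-1}$. Since $\|x\|^2/n$ is bounded and $q$ is also Lipschitz on $U$, the functions $q_n-q$ have a common Lipschitz constant $\Lambda$ on $U$.

Cosine polynomials are the polynomials in $\cos\pi u$, so they are dense in $C([0,1])$ by the Weierstrass theorem. Given $\varepsilon>0$, we can thus cover $\mathcal K$ by finitely many balls of radius $\varepsilon$ centred at pairs of cosine polynomials in $U$. At each centre $q_n-q\to0$, whence $\limsup_n\sup_{\mathcal K}|q_n-q|\leqslant\Lambda\varepsilon$. Let $\varepsilon\to0$. \qed

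\section{Proof of Proposition~\ref{prop:prior}}\label{app:prior}
Put $v=\fpar^\delta$ and $c_0=\varphi_0/v$; both are positive and Lipschitz continuous. For $a\in\mathbb R^{k+1}$ write
\[
b_a(u)=\sum_{j=0}^ka_j\binom kju^j(1-u)^{k-j},
\]
and let $c_k$ be the Bernstein polynomial of $c_0$, which has the positive coefficients $a_j=c_0(j/k)$. It is known that passing from $c_0$ to $c_k$ does not increase the Lipschitz constant \citep{lindvall,brown}, and we recall the coupling argument.

Let $S_u$ be the fraction of $k$ independent uniform variables on $[0,1]$ that fall in $[0,u]$. Then $c_k(u)=\E c_0(S_u)$, while $\E|S_u-S_{u'}|=|u-u'|$ and $\E|S_u-u|\leqslant1/(2\sqrt k)$. Consequently $\|c_k\|_\Lip\leqslant\|c_0\|_\Lip$ and $c_k\to c_0$ uniformly. By Assumption~\ref{ass:mM} and submultiplicativity, we can fix $k$ so large that $\varphi=vc_k$ satisfies
\begin{equation}\label{eq:open}
\|\varphi\|_\Lip<M,\qquad\min\varphi>m,\qquad\|\varphi-\varphi_0\|_\infty<r .
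\end{equation}
The map $a\mapsto vb_a$ is linear on a finite-dimensional space, hence continuous for $\|\cdot\|_\Lip$. So the set $O$ of those $a\in(0,\infty)^{k+1}$ for which $vb_a$ satisfies \eqref{eq:open} is open and non-empty.

On the event $K=k+1$, which has positive probability, the draw \eqref{eq:prior} is $vb_a$ with
\[
a_j=(k+1)\,\tau\,G\Big(\big(\tfrac j{k+1},\tfrac{j+1}{k+1}\big]\Big),\qquad j=0,\ldots,k.
\]
These values of $G$, together with $G(\{0\})$ if $G_0$ has an atom at zero, follow a Dirichlet distribution with positive parameters. Their support therefore contains the probability simplex of $\mathbb R^{k+1}$. As $\tau$ is independent with support $(0,\infty)$, the support of $a$ contains $(0,\infty)^{k+1}$. Thus $a\in O$ with positive probability, and then $vb_a\in B(\varphi_0,r)$. \qed

\begin{proof}[Proof of the Remark in Section~\ref{sec:prior}]
Here $v$ and $c_0$ are continuously differentiable. Let $Y$ be binomial with parameters $k-1$ and $u$, and let $W$ be an independent uniform variable on $[0,1]$. Differentiating $c_k$ gives
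\[
c_k'(u)=k\,\E\Big[c_0\Big(\frac{Y+1}k\Big)-c_0\Big(\frac Yk\Big)\Big]=\E\,c_0'\Big(\frac{Y+W}k\Big),
\]
which tends to $c_0'(u)$ uniformly in $u$, by Chebyshev's inequality and the uniform continuity of $c_0'$. Hence $\|vc_k-\varphi_0\|_\Lip\to0$, and \eqref{eq:open} holds for large $k$ as soon as $\|\varphi_0\|_\Lip<M$ and $\min\varphi_0>m$. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berk(1966)]{berk}
Berk, R.~H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics}, 37: 51--58.

\bibitem[Brockwell and Davis(1991)]{bd}
Brockwell, P.~J. and Davis, R.~A. (1991). \emph{Time Series: Theory and Methods}. Springer, 2nd edition.

\bibitem[Brown et~al.(1987)]{brown}
Brown, B.~M., Elliott, D., and Paget, D.~F. (1987). Lipschitz constants for the Bernstein polynomials of a Lipschitz continuous function. \emph{Journal of Approximation Theory}, 49: 196--199.

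\bibitem[Choudhuri et~al.(2004)]{choudhuri}
Choudhuri, N., Ghosal, S., and Roy, A. (2004). Bayesian estimation of the spectral density of a time series. \emph{Journal of the American Statistical Association}, 99: 1050--1059.

\bibitem[Gray(2006)]{gray}
Gray, R.~M. (2006). \emph{Toeplitz and Circulant Matrices: A Review}. Now Publishers.

\bibitem[Hannan(1973)]{hannan}
Hannan, E.~J. (1973). The asymptotic theory of linear time-series models. \emph{Journal of Applied Probability}, 10: 130--145.

\bibitem[Kirch et~al.(2019)]{kirch}
Kirch, C., Edwards, M.~C., Meier, A., and Meyer, R. (2019). Beyond Whittle: Nonparametric correction of a parametric likelihood with a focus on Bayesian time series analysis. \emph{Bayesian Analysis}, 14: 1037--1073.

\bibitem[Lindvall(1982)]{lindvall}
Lindvall, T. (1982). Bernstein polynomials and the law of large numbers. \emph{The Mathematical Scientist}, 7: 127--139.

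\bibitem[Liu et~al.(2023)]{liu}
Liu, Y., Kirch, C., Lee, J.~E., and Meyer, R. (2023). A nonparametrically corrected likelihood for Bayesian spectral analysis of multivariate time series. arXiv:2306.04966.

\bibitem[Miller(2021)]{miller}
Miller, J.~W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. \emph{Journal of Machine Learning Research}, 22. arXiv:1907.09611.

\bibitem[Petrone(1999)]{petrone}
Petrone, S. (1999). Random Bernstein polynomials. \emph{Scandinavian Journal of Statistics}, 26: 373--393.

\bibitem[Shalizi(2009)]{shalizi}
Shalizi, C.~R. (2009). Dynamics of Bayesian updating with dependent data and misspecified models. \emph{Electronic Journal of Statistics}, 3: 1039--1074.

\bibitem[Tang et~al.(2021)]{tang}
Tang, Y., Kirch, C., Lee, J.~E., and Meyer, R. (2021). Posterior consistency for the spectral density of non-Gaussian stationary time series. arXiv:2103.01357. Numbering refers to the version of March 2021.

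\bibitem[Tang et~al.(2023)]{tang_ls}
Tang, Y., Kirch, C., Lee, J.~E., and Meyer, R. (2023). Bayesian nonparametric spectral analysis of locally stationary processes. arXiv:2303.11561.

\bibitem[Whittle(1957)]{whittle}
Whittle, P. (1957). Curve and periodogram smoothing. \emph{Journal of the Royal Statistical Society, Series B}, 19: 38--63.

\bibitem[Yaskov(2018)]{yaskov}
Yaskov, P. (2018). LLN for quadratic forms of long memory time series and its applications in random matrix theory. \emph{Journal of Theoretical Probability}, 31: 2032--2055.

\end{thebibliography}

\end{document}
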